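# The norm criterion and the Hilbert scheme of points of an arbitrary algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all homomorphisms $C\to B$ of commutative algebras, over any base ring, for which a family of finite $C$-modules extends to $B$ exactly when its norm does. We also show, for each $n\ge 2$, that the Hilbert scheme of $n$ points of $\operatorname{Spec}B$ is the symmetric product if and only if the diagonal is a Cartier divisor. No flatness or finiteness is assumed. Among local algebras over a field, the second property singles out the local rings of smooth curves.

## Introduction

We are concerned with two results of Laksov and Skjelnes [LS] on the local ring $k[x]_{(x)}$ of the line over a field. Their main theorem, Theorem (2.3), says that a family $A[x]/(F(x))$ of finite subschemes of the line lies in $\operatorname{Spec}k[x]_{(x)}$ exactly when the polynomials that do not vanish at the origin have invertible norms. Equivalently, the family extends to $k[x]_{(x)}$ exactly when its norm does. We call this the *norm criterion*. They deduce that the Hilbert scheme of $k[x]_{(x)}$ is the spectrum of a fraction ring of the symmetric polynomials.

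Both results have since been extended to all fraction rings of the polynomial ring in one variable over any ring ([S], [LST]). Skjelnes and Walter [SW, Proposition 4.2 and Theorem 5.5] proved the criterion for rings obtained by inverting sections of invertible modules. The Hilbert scheme of points exists for every algebra [GLS], and it is classically the symmetric product for smooth curves ([D, §6.3], [I]). These results on the criterion and on the symmetric product give sufficient conditions. Our aim is to give conditions that are necessary and sufficient.

The main result is Theorem (3.2). It says that a homomorphism $C\to B$ of algebras over a ring $k$ satisfies the norm criterion in all ranks at most $n$, where $n\geq 2$, if and only if

- the ideal of the diagonal of $C$ pulls back isomorphically to that of $B$, and
- for each prime $p\le n$, the module $\operatorname{Tor}_1^C(B,B)$ is $p$-divisible and the relative Frobenius map of $C/pC\to B/pB$ is bijective.

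All flat epimorphisms satisfy these conditions, and so do some homomorphisms that are not flat. For $C$ noetherian over a field, the flat epimorphisms are the only examples. In general the answer depends on the rank, and the criterion can hold below the characteristic $p$ and fail from $p$ on. Since there are no denominators to work with, the proof splits the norm into points, lifts along these points by means of derivations, and descends with the Frobenius map. The tools are prepared in Sections 1 and 2.

In Section 4 we prove, for every algebra and each single $n\ge2$, that the Hilbert scheme of $n$ points is the symmetric product exactly when the ideal of the diagonal is invertible. Sufficiency follows the argument of Deligne and Iversen, and the main work is the converse. It follows that the description in [LS] holds for the local rings of smooth curves and for no other local algebra over a field. In particular it fails for $k[[x]]$.

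## 1. Notation and the splitting of norms

**1.1. Notation.** All rings are commutative. We fix a ring $k$, and unmarked tensor products are over $k$. For $k$-algebras $A$ and $B$ we write $B_A=A\otimes B$. A $B_A$-module has *rank $m$* if it is finitely generated and projective of constant rank $m$ over $A$. An ideal is *boundedly nil* if a fixed power of each of its elements is zero.

A *norm* of degree $m\ge1$ on $B$ over $A$ is a family of multiplicative maps $D\colon B_{A'}\to A'$, natural in the $A$-algebra $A'$, with $D(a)=a^m$ for $a\in A'$. The determinant on a module $E$ of rank $m$ is a norm $N_E$. The *characteristic polynomial* of $b$ is $P_b(x)=D(x-b)$.

We use the following known facts. Norms of degree $m$ correspond to $k$-algebra homomorphisms $\Gamma^m(B)\to A$ from the algebra of divided powers. The functor $\Gamma^m$ commutes with base change and preserves surjections. The natural map from $\Gamma^m(B)$ to the ring $\mathrm{TS}^m(B)\subseteq B^{\otimes m}$ of symmetric tensors is bijective when $B$ is flat over $k$ (see [R, §1] for all of this). Let $\mathrm{CH}(D)\subseteq B_A$ be the ideal generated by the coefficients of the polynomials $P_b(b)\in B_A[t_1,\dots,t_r]$, for all $b=\sum t_ib_i$ with $b_i\in B_A$. Then $D$ factors through $B_A/\mathrm{CH}(D)$ [C, Lemma 1.21].

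**1.2. The norm criterion.** Let $f\colon C\to B$ be a homomorphism of $k$-algebras and $E$ a $C_A$-module of rank $m$. Taking determinants gives a map
$$
\{B_A\text{-module structures on }E\text{ extending the given one}\}\longrightarrow\{\text{norms on }B\text{ extending }N_E\}.
$$
We say that the *norm criterion holds for $E$* if this map is bijective.

A norm extends to a fraction ring, uniquely, if and only if the denominators have invertible norms. So for $k[x]\to k[x]_{(x)}$ and $E=A[x]/(F(x))$ the criterion is the equivalence of assertions (2) and (4) in [LS, Theorem 2.3].

**1.3. Lemma.** *Let $D$ be a norm of degree $m$ on $B$ over $A$, and let $G$ be the symmetric group on $m$ letters. There is an $A$-algebra $A'$, with an action of $G$, such that:*

1. *Over $A'$ we have $D=\chi_1\cdots\chi_m$ for $k$-algebra homomorphisms $\chi_i\colon B\to A'$.*
2. *There is an $A$-linear map $A'\to A$ sending $1$ to $m!$.*
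3. *For $z\in A'$, the coefficients of $\prod_{g\in G}(x-gz)$ lie in the image of $A$.*
4. *The kernel of $A\to A'$ is boundedly nil.*

*Proof.* After base change we may assume $k=A$. Put $A'=A\otimes_{\Gamma^m(B)}B^{\otimes m}$. Then (1) is clear. Write $B=Q/\mathfrak b$ with $Q$ a polynomial ring over $A$, so that $\Gamma^m(Q)=(Q^{\otimes m})^G$. The ring $A'$ is an equivariant quotient of $Q^{\otimes m}$, and (3) follows by lifting $z$.

The product in the divided power algebra gives a map $B^{\otimes m}\to\Gamma^m(B)$. For $Q$ this map is $\sum_g g$. Hence it is $\Gamma^m(B)$-linear and sends $1$ to $m!$. This gives (2).

For (4), let $\mathfrak j$ be the kernel of $\Gamma^m(Q)\to A$, and put $A_1=Q^{\otimes m}/\mathfrak jQ^{\otimes m}$. If $a\in A$ vanishes in $A_1$, write $a=\sum j_iq_i$ with $j_i\in\mathfrak j$. Then $a^{m!}=\prod_g(\sum_i j_i\,gq_i)$ is a form of positive degree in the $j_i$ with invariant coefficients. So it lies in $\mathfrak j$, and $a^{m!}=0$.

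Over $A_1$ the norm induced on $Q$ splits as $\chi_1\cdots\chi_m$. An element $b\in\mathfrak bQ_{A_1}$ has characteristic polynomial $x^m$, so $\chi_i(b)^m=0$. The kernel of $A_1\to A'$ is the sum of the $m$ ideals $\chi_i(\mathfrak bQ_{A_1})$. Hence it is boundedly nil, and (4) follows. ∎

## 2. Algebras that extend along an epimorphism

**2.1. Notation.** Let $I_C$ be the kernel of the multiplication $C\otimes C\to C$, and put $\delta c=1\otimes c-c\otimes1$. A *derivation* from $C$ to a $C\otimes C$-module is a $k$-linear map $d$ with
$$d(cc')=(c\otimes1)d(c')+(1\otimes c')d(c).$$
The derivation $\delta\colon C\to I_C$ is universal.

For a homomorphism $f\colon C\to B$ of $k$-algebras and a prime number $p$ we consider the following conditions.

- **(a)** The map $I_C\otimes_{C\otimes C}(B\otimes B)\to I_B$ is bijective.
- **(b$_p$)** The module $T=\operatorname{Tor}_1^C(B,B)$ satisfies $pT=T$.
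- **(c$_p$)** The relative Frobenius map $(C/pC)\otimes_{\mathrm{Frob},C}B\to B/pB$, given by $c\otimes b\mapsto f(c)b^p$, is bijective.

Condition (a) says that every derivation from $C$ to a $B\otimes B$-module extends uniquely to $B$. Conditions of this kind go back to Bergman and Dicks [BD]. The map in (a) is surjective exactly when $B\otimes_CB=B$, that is, when $f$ is an epimorphism of rings.

*In the rest of this section $f$ is an epimorphism.* A $C$-module $M$ then has at most one compatible $B$-module structure, and it has one exactly when $M\to M\otimes_CB$ is bijective. Every $C$-linear map of $B$-modules is $B$-linear.

We call a $C$-algebra $y\colon C\to A$ *admissible* if $y$ extends to $B$, or equivalently if $A$ is a $B$-module. Algebras over admissible algebras are admissible. By uniqueness of the extension, so are fibre products of admissible algebras, and rings of invariants under groups of $C$-algebra automorphisms.

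**2.2. Lemma.** *Assume (a). Let $y\colon C\to A$ and $\chi\colon B\to A$ be $k$-algebra homomorphisms, and let $J$ be the ideal generated by the elements $y(c)-\chi(f(c))$. If $A/\mathfrak a$ is admissible, then so is $A/J\mathfrak a$.*

*Proof.* We may assume $J\mathfrak a=0$. Let $\bar y\colon B\to A/\mathfrak a$ be the extension of $y$. Through the pair $(\chi,\bar y)$ both $A/\mathfrak a$ and $J$ are $B\otimes B$-modules. The map $y-\chi f\colon C\to J$ is a derivation, so it extends to a derivation $d\colon B\to J$. Modulo $\mathfrak a$ the derivations $d$ and $\bar y-\chi$ agree on $C$, hence on $B$. Thus $y'=\chi+d$ lifts $\bar y$, and
$$y'(bb')=\chi(b)\chi(b')+\chi(b)d(b')+y'(b')d(b)=y'(b)y'(b').$$
So $y'$ is a homomorphism extending $y$. ∎

**2.3. Lemma.** *Condition (c$_p$) holds if and only if every $C$-algebra $y\colon C\to A$ with $pA=0$, for which $c\mapsto y(c)^p$ extends to a ring homomorphism $B\to A$, is admissible.*

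*Proof.* Let $B'$ be the source of the relative Frobenius map, considered as a $C$-algebra through the first factor. Extensions of $c\mapsto y(c)^p$ correspond to $C$-algebra homomorphisms $B'\to A$. Hence (c$_p$) implies the stated property. Conversely, the property applied to $A=B'$ gives a $C$-algebra homomorphism $B/pB\to B'$. It is inverse to the relative Frobenius map, because $C\to B'$ and $C\to B/pB$ are epimorphisms. ∎

A related characterization of (c$_p$), by lifting across boundedly nil ideals, is due to Datta and Olander; see the introduction to [CDOS]. The next lemma is an elementary form of Quillen's comparison of Tor with cotangent homology [Q].

**2.4. Lemma.** *Condition (b$_p$) holds if and only if a $C$-algebra $A$ is admissible whenever it has an ideal $K$ with $K^2=0$, $pK=0$ and $A/K$ admissible.*

*Proof.* Assume (b$_p$). Both $K$ and $A/K$ are $B$-modules. Presenting $A/K$ as a quotient of a free $B$-module shows that $\operatorname{Tor}_1^C(A/K,B)$ is a quotient of a direct sum of copies of $T$. It is therefore $p$-divisible, and its connecting map to $K\otimes_CB=K$ vanishes. By the five lemma $A\to A\otimes_CB$ is bijective.

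Conversely, write $B=Q/\mathfrak a$ with $Q$ a polynomial ring over $C$. Put $Q'=Q\otimes_CB$ and $M=\mathfrak a\otimes_CB$. There is an exact sequence
$$0\to T\to M\xrightarrow{\ \pi\ }Q'\to B\to0 .$$
After a translation, the image $\mathfrak n$ of $\pi$ is generated by the variables of the polynomial ring $Q'$ over $B$. We have $\pi(u)v=\pi(v)u$ for $u,v\in M$. Hence $\mathfrak nT=0$, and any lifts of the variables to $M$ satisfy the Koszul relations. Consequently $M\cong T\oplus\mathfrak n$ as $Q'$-modules.

Let $A=Q/(\mathfrak a^2+p\mathfrak a)$ and $K=\mathfrak aA$. Then $K\otimes_CB=M/(\mathfrak nM+pM)$ has $T/pT$ as a direct summand, and this summand maps to zero in $A\otimes_CB$. By hypothesis $A$ is admissible, so $K\otimes_CB\to A\otimes_CB$ is the inclusion $K\subseteq A$. Thus $T=pT$. ∎

**2.5. Lemma.** *Assume (b$_p$) and (c$_p$) for all primes $p\le n$. Let $K$ be a boundedly nil ideal of a $C$-algebra $y\colon C\to A$, with $n!K=0$. If $A/K$ is admissible, then so is $A$.*

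*Proof.* Filtering $K$ by its multiples, we may assume $pK=0$ for a prime $p\le n$. For a large power $q$ of $p$, the $q$-th power map of $A/pA$ factors through the admissible algebra $A/(K+pA)$. Hence $c\mapsto y(c)^q$ extends to a homomorphism $B\to A/pA$. Repeated use of Lemma (2.3) shows that $A/pA$ is admissible. So is the fibre product
$$A/(K\cap pA)=A/K\times_{A/(K+pA)}A/pA.$$
The ideal $K\cap pA$ has square zero and is killed by $p$, and Lemma (2.4) applies. ∎

## 3. Homomorphisms satisfying the norm criterion

**3.1. Proposition.** *Assume that $f$ satisfies (a), and (b$_p$) and (c$_p$) for all primes $p\le n$. Let $D$ be a norm of degree $m\le n$ on $B$ over $A$. Let $y\colon C\to A$ be a $k$-algebra homomorphism such that $P_{f(c)}(y(c))=0$ for every $A$-algebra $A'$ and every $c\in C_{A'}$. Then $A$ is admissible.*

*Proof.* The hypothesis is inherited by $A$-algebras. We proceed in three steps.

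*Step 1: $D=\chi_1\cdots\chi_m$ with $\chi_i\colon B\to A$.* Let $\mathfrak c_i$ be the kernel of $\chi_if\colon C_A\to A$. Since $y\colon C_A\to A$ is surjective, $J_i=y(\mathfrak c_i)$ and $N=y(\bigcap\mathfrak c_i)$ are ideals, and $J_1\cdots J_m\subseteq N$. The ideal $J_i$ is the one attached to $\chi_i$ in Lemma (2.2). Starting with the zero ring and applying that lemma repeatedly, we see that $A/(J_1\cdots J_m)^m$ is admissible. Hence so is $A/N^m$.

For $c\in\bigcap\mathfrak c_i$ we have $P_{f(c)}(x)=x^m$. So $z^m=0$ for all $z\in N$. The identity
$$m!\,z_1\cdots z_m=\sum_{S\subseteq\{1,\dots,m\}}(-1)^{m-|S|}\Big(\sum_{i\in S}z_i\Big)^m$$
gives $m!N^m=0$. By Lemma (2.5), $A$ is admissible.

*Step 2: $pA=0$ for a prime $p\le n$.* Take $A'$ as in Lemma (1.3), and let $A_0$ be the image of $A$ in $A'$. By Step 1 the algebra $A'$ is admissible, so $y$ extends to $y'\colon B\to A'^G$.

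Write $m!=qr$ with $q$ a power of $p$ and $r$ prime to $p$. For $z\in A'^G$ the polynomial $(x-z)^{m!}=(x^q-z^q)^r$ has coefficients in $A_0$, and therefore $z^q\in A_0$. Thus $b\mapsto y'(b)^q$ is a ring homomorphism $B\to A_0$ extending $c\mapsto y(c)^q$. By Lemma (2.3), $A_0$ is admissible. The kernel of $A\to A_0$ is boundedly nil and killed by $p$, so $A$ is admissible by Lemma (2.5).

*Step 3: the general case.* Again take $A'$ as in Lemma (1.3). It is admissible by Step 1. For a $C$-module $M$ put $L(M)=M\otimes_C\operatorname{coker}f$. This is the cokernel of $M\to M\otimes_CB$.

Multiplication by $m!$ on $A$ factors $C$-linearly through $A'$, and $L(A')=0$. Hence $m!L(A)=0$. By Step 2 we have $L(A)/pL(A)=L(A/pA)=0$ for all primes $p\le m$. So $L(A)=0$.

It follows that $A\otimes_CB=A/K$ for an ideal $K$, and $A/K$ is admissible. The map $A\to A'$ factors through $A\otimes_CB$. By parts (2) and (4) of Lemma (1.3), $K$ is therefore boundedly nil and killed by $m!$. Lemma (2.5) finishes the proof. ∎

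**3.2. Theorem.** *Let $k$ be a ring, $f\colon C\to B$ a homomorphism of $k$-algebras, and $n\ge2$. The following are equivalent.*

1. *For every $k$-algebra $A$, the norm criterion holds for all $C_A$-modules of rank at most $n$.*
2. *For every $k$-algebra $A$, the norm criterion holds for all $E=A[x]/(F(x))$, where $F(x)$ is monic of degree at most $n$ and $C$ acts through a $k$-algebra homomorphism $C\to E$.*
3. *The homomorphism $f$ satisfies (a), and it satisfies (b$_p$) and (c$_p$) for all primes $p\le n$.*

*Proof.* Assume (3). Let $E$ have rank at most $n$, and let $D$ be a norm on $B$ extending $N_E$. Put $R=C_A/\mathrm{CH}(N_E)$. By the Cayley–Hamilton theorem $E$ is an $R$-module. By the definition of $\mathrm{CH}(N_E)$, Proposition (3.1) applies to the map $C\to R$ and the base change of $D$ to $R$. So $R$ is admissible, and $E$ is a $B_A$-module, in a unique way.

We have $R=R\otimes_CB=B_A/\mathrm{CH}(N_E)B_A$, and $\mathrm{CH}(N_E)B_A\subseteq\mathrm{CH}(D)$. Hence both $D$ and the norm of the $B_A$-module $E$ factor through $R$. They agree on $C_A$, which surjects onto $R$, so they are equal. This proves (1), and (1) contains (2).

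Assume (2). Let $\chi_1,\chi_2\colon B\to A$ be ring homomorphisms that agree on $C$. The two $B$-module structures $(\chi_1,\chi_2)$ and $(\chi_2,\chi_1)$ on $A\times A=A[x]/(x^2-x)$ have the same norm. Hence $\chi_1=\chi_2$, and $f$ is an epimorphism. From now on we use only that an algebra $E$ as in (2) is admissible when $N_E$ extends to $B$.

To prove (a), we form the extended Rees algebra $\bigoplus_{j\in\mathbf Z}I_C^jt^{-j}$, where $I_C^j=C\otimes C$ for $j\le0$, and put
$$A=\Big(\bigoplus_{j\in\mathbf Z}I_C^jt^{-j}\Big)\otimes_{C\otimes C}(B\otimes B).$$
The summand with $j=1$ is $M=I_C\otimes_{C\otimes C}(B\otimes B)$. Let $d\colon C\to M$ be the derivation induced by $\delta$, and let $\chi_1,\chi_2\colon B\to A$ be the two natural maps. Then $t\,d(c)=\chi_2f(c)-\chi_1f(c)$. Therefore
$$c\mapsto\chi_1f(c)+d(c)x$$
is a homomorphism $C\to E=A[x]/(x(x-t))$.

Its norm is the restriction of $\chi_1\chi_2$, so it extends to a homomorphism $b\mapsto u(b)+v(b)x$ on $B$. Setting $x=0$ and $x=t$, and using that $f$ is an epimorphism, we get $u=\chi_1$ and $u+tv=\chi_2$. Thus $v\colon B\to A$ is a derivation extending $d$. Its component in $M$ defines a left inverse to the surjection $M\to I_B$. This proves (a).

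Let $p\le n$ be a prime. Taking $E=A[x]/(x^p)$, with $C$ acting through $A$, we see that an algebra $y\colon C\to A$ is admissible whenever the norm $y^p$ extends to $B$.

Suppose $K^2=0$, $pK=0$, and $A/K$ is admissible. For $b\in B_{A'}$, lift the image of $b$ in $A'/KA'$ to $z\in A'$, and put $D(b)=z^p$. This does not depend on the lift, and it defines a norm extending $y^p$. So (b$_p$) holds by Lemma (2.4).

Suppose instead that $pA=0$, and that the ring homomorphism $\psi\colon B\to A$ extends $c\mapsto y(c)^p$. Then $\sum a_i\otimes b_i\mapsto\sum a_i^p\psi(b_i)$ is a norm extending $y^p$. So (c$_p$) holds by Lemma (2.3). ∎

We write $\operatorname{Hilb}^m(B)$ for the functor whose $A$-points are the quotient rings of $B_A$ of rank $m$.

**3.3. Corollary.** *Under the conditions of Theorem (3.2), we have for $m\le n$ that*
$$\operatorname{Hilb}^m(B)=\operatorname{Hilb}^m(C)\times_{\operatorname{Spec}\Gamma^m(C)}\operatorname{Spec}\Gamma^m(B).$$

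*Proof.* If $E$ is a quotient of $B_A$ of rank $m$, then $C_A\to E$ is a finite epimorphism, hence surjective [St, Tag 04VT]. So the quotients of $B_A$ of rank $m$ are the admissible quotients of $C_A$ of rank $m$. Now apply the Theorem. ∎

**3.4. Corollary.** *Let $n\ge2$.*

1. *Every flat epimorphism satisfies the norm criterion in all ranks.*
2. *Assume that $B$ is flat over $k$. The criterion holds for all modules of rank exactly $n$ if and only if $f$ is an epimorphism, $\operatorname{Tor}_1^C(B,B)=0$, and (c$_p$) holds for all primes $p\le n$.*
3. *Assume in addition that $C$ is noetherian. The criterion holds for all modules of rank exactly $n$ if and only if $f$ is a flat epimorphism.*

*Proof.* Applying $B\otimes_C-$ to $0\to I_C\otimes_CB\to C\otimes B\to B\to0$ gives the exact sequence
$$\operatorname{Tor}_1^C(B,C\otimes B)\to T\to I_C\otimes_{C\otimes C}(B\otimes B)\to B\otimes B .$$
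So an epimorphism with $T=0$ satisfies (a). When $B$ is flat over $k$ the first term vanishes, and (a) implies $T=0$.

(1) A faithfully flat epimorphism is bijective. Hence, when $f$ is a flat epimorphism, a $C$-algebra $A$ is admissible exactly when the image of $\operatorname{Spec}A$ in $\operatorname{Spec}C$ is contained in that of $\operatorname{Spec}B$. Composition with the Frobenius map does not change the image, so (c$_p$) holds by Lemma (2.3).

(2) Sufficiency follows from the Theorem. Assume the criterion in rank $n$. Adding $n-2$ copies of $\chi_1$ in the proof of the Theorem shows that $f$ is an epimorphism. It remains to see that a module $E$ of rank $m<n$, whose norm extends to a norm $D$ on $B$, is a $B$-module.

The $A$-algebra $A'=B_A$ is flat. Its fibres are non-zero, since $D(0)=0$ and $D(1)=1$, so it is faithfully flat. The module $(E\otimes_AA')\oplus A'^{\,n-m}$ has rank $n$ over $A'$, and its norm extends to $B$. It is therefore a $B$-module. So $E\to E\otimes_CB$ becomes bijective over $A'$, and hence is bijective.

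(3) An epimorphism from a noetherian ring is flat if and only if $T=0$ [AMSTV, Theorem 1.1]. Now use (1) and (2). ∎

**3.5. Note.** Let $k$ be a field and $B=C/\mathfrak b$. By Corollary (3.4), the criterion holds in rank $n\geq2$ exactly when $\mathfrak b=\mathfrak b^2$ and, if $k$ has characteristic $p$ with $0<p\le n$, the ideal $\mathfrak b$ is generated by the $p$-th powers of its elements. Thus it holds in all ranks for the augmentation $k[x^{1/r}:r\ge1]\to k$, which is not flat.

In characteristic $p$, let
$$C=k[x_w]/(x_w^p,\ x_w-x_{w0}x_{w1}),$$
where $w$ runs through the finite words in $0$ and $1$. This is a union of truncated polynomial rings, of the kind appearing in an example of Gabber [B]. Its augmentation ideal is non-zero and idempotent, and all its elements have $p$-th power zero. So the criterion for $C\to k$ holds in the ranks less than $p$, and fails in every other rank. Here $\operatorname{Hilb}^m(C)$ is empty for $m\ge2$. This shows why the Theorem must use more modules than the quotients of $C_A$.

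Finally, let $k=C=\mathbf Z$ and $B=\mathbf Z/2$. Only (b$_2$) fails. Since $\Gamma^2(B)=\mathbf Z/4$ and $\Gamma^3(B)=\mathbf Z/2$, the criterion fails in rank $2$ and holds in rank $3$. So without flatness we cannot replace "at most $n$" by "exactly $n$".

## 4. The Hilbert scheme and the symmetric product

**4.1. Notation.** Put $X=\operatorname{Spec}B$, $I=I_B$ and $\operatorname{Sym}^n(B)=\operatorname{Spec}\mathrm{TS}^n(B)$. For $k$-algebra homomorphisms $\chi_i\colon B\to A$, let $[\chi_1,\dots,\chi_n]\colon\mathrm{TS}^n(B)\to A$ be the restriction of $\chi_1\otimes\dots\otimes\chi_n$.

Let $E$ be a $B_A$-module of rank $n$. The image of the antisymmetrizer on the $n$-th tensor power of $E$ over $A$ is an invertible direct summand. Symmetric tensors commute with the antisymmetrizer, so they act on this summand through a homomorphism $\nu_E\colon\mathrm{TS}^n(B)\to A$. It is compatible with base change and induces the norm $N_E$. We obtain the Hilbert–Chow morphism
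$$\nu\colon\operatorname{Hilb}^n(B)\to\operatorname{Sym}^n(B).$$
Suppose that $E$ has a filtration with quotients of rank one on which $B$ acts by $\chi_1,\dots,\chi_n$. Computing in a local triangular basis gives $\nu_E=[\chi_1,\dots,\chi_n]$.

**4.2. Proposition.** *If $I$ is an invertible $B\otimes B$-module, then $\nu$ is an isomorphism.*

*Proof.* The sequence $0\to I\to B\otimes B\to B\to0$ splits over $B$. Hence, for every $\chi\colon B\to A$, the kernel $I_\chi$ of $B_A\to A$ is the pull-back of $I$, and is an invertible ideal.

Every ideal $\mathfrak a\subseteq I_\chi$ is uniquely of the form $I_\chi\mathfrak a'$, and $I_\chi/\mathfrak a=I_\chi\otimes_{B_A}B_A/\mathfrak a'$. Tensoring with an invertible $B_A$-module preserves modules of a given rank. Indeed, the result is a summand of a finite direct sum of copies of the original module, and its rank can be computed over fields. So $B_A/\mathfrak a$ has rank $n$ exactly when $B_A/\mathfrak a'$ has rank $n-1$. This identifies $X\times\operatorname{Hilb}^{n-1}(B)$ with the universal family over $\operatorname{Hilb}^n(B)$.

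By induction the map $X^n\to\operatorname{Hilb}^n(B)$ that sends $(\chi_i)$ to $\prod I_{\chi_i}$ is finite locally free of degree $n!$. The fppf sheaf $\operatorname{Hilb}^n(B)$ is thus the quotient of an affine scheme by a finite locally free equivalence relation. By [St, Tag 03BM] it is $\operatorname{Spec}H$ for a subring $H$ of $R=B^{\otimes n}$. The map is invariant under the symmetric group $G$, so $H\subseteq R^G$.

Consider the map $R\otimes_HR\to\prod_GR$ sending $r\otimes r'$ to $(r\cdot gr')_g$. Over the open subset of $X^n$ where the $\chi_i$ are pairwise disjoint, the ideal $\prod I_{\chi_i}$ determines its factors locally up to order. So the map is bijective there. The complement of this open set is defined by an invertible ideal, and $R\otimes_HR$ is projective over $R$. Hence the map is injective.

For $r\in R^G$ we obtain $r\otimes1=1\otimes r$, so $r\in H$ by faithful flatness. Thus $H=\mathrm{TS}^n(B)$. The quotient by $\prod I_{\chi_i}$ is filtered as in (4.1), so the composite $\mathrm{TS}^n(B)\to H\subseteq R$ induced by $\nu$ is the inclusion. ∎

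For the converse, assume that $\nu$ is an isomorphism for some $n\ge2$. Given $\chi_1,\dots,\chi_n\colon B\to A$, there is then a unique quotient
$$E=E(\chi_1,\dots,\chi_n)$$
of $B_A$ of rank $n$ with $\nu_E=[\chi_1,\dots,\chi_n]$. It commutes with base change, and $b$ has characteristic polynomial $\prod(x-\chi_i(b))$ on it. We do not yet know that the $\chi_i$ factor through it.

**4.3. Lemma.** *Under this assumption, let $\chi\colon B\to K$ be a homomorphism to an algebraically closed field. Then $E(\chi,\dots,\chi)\cong K[x]/(x^n)$.*

*Proof.* Let $\mathfrak m$ be the kernel of $B_K\to K$. By triangularization, a quotient $E$ of dimension $n$ has $\nu_E=[\chi,\dots,\chi]$ exactly when $\mathfrak m^nE=0$. So $R=B_K/\mathfrak m^{3n}$ has a unique ideal $\mathfrak a$ of colength $n$. We work in $R$. Put $V=\mathfrak m/(\mathfrak m^2+\mathfrak a)$, and suppose that the Lemma fails, so that $\dim V\ge2$.

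We first show that $\dim R\le n+1$. We may assume $\mathfrak a\ne0$. Put $S=(\mathfrak a:\mathfrak m)/\mathfrak a$. Multiplication gives a pairing
$$V\times S\to\mathfrak a/\mathfrak m\mathfrak a .$$
Let $\mathfrak h$ be a hyperplane of $\mathfrak a$ containing $\mathfrak m\mathfrak a$. The ring $R/\mathfrak h$ has dimension $n+1$, and $\mathfrak a/\mathfrak h$ is its only minimal ideal. So it is Gorenstein, and its socle lies in the square of the maximal ideal because $n\ge2$. By Gorenstein duality the pairing $V\times S\to\mathfrak a/\mathfrak h$ is perfect.

A pencil of square matrices over $K$ has a singular member. Since every $\mathfrak h$ gives a perfect pairing, we must have $\dim\mathfrak a/\mathfrak m\mathfrak a=1$. Let $g\in\mathfrak m$. As $\dim S=\dim V\ge2$, there is $s\in(\mathfrak a:\mathfrak m)$, not in $\mathfrak a$, with $gs\in\mathfrak m\mathfrak a$. Choose $g'\in\mathfrak m$ such that $g's$ generates $\mathfrak a$. Then $g\mathfrak a=(g'gs)\subseteq\mathfrak m^2\mathfrak a$. Hence $\mathfrak m\mathfrak a=\mathfrak m^2\mathfrak a$, so $\mathfrak m\mathfrak a=0$ and $\dim R=n+1$.

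Now choose $b\in\mathfrak m$ and a linear form $\partial$ on $B_K$ that vanishes on $K+\mathfrak m^2$, with $\partial b=1$. Over $A=K[\epsilon_1,\epsilon_2]/(\epsilon_1^2,\epsilon_2^2)$ consider
$$E'=E(\chi+\epsilon_1\partial,\ \chi+\epsilon_2\partial,\ \chi,\dots,\chi).$$
We have $\mathfrak m^nE'\subseteq(\epsilon_1,\epsilon_2)E'$, so $E'$ is a quotient of $A\otimes_KR$. The characteristic polynomial $(x-\epsilon_1)(x-\epsilon_2)x^{n-2}$ of $b$ on $E'$ therefore divides $x^{n+1}$. But $x^3$ leaves the non-zero remainder $\epsilon_1\epsilon_2x$ on division by $(x-\epsilon_1)(x-\epsilon_2)$. This is a contradiction. ∎

**4.4. Proposition.** *If $\nu$ is an isomorphism for some $n\ge2$, then $I$ is invertible.*

*Proof.* Fix a prime $\mathfrak q$ of $B$ with residue map $\chi_0\colon B\to\kappa$. By Lemma (4.3) there is $z\in B$ such that $1,z,\dots,z^{n-1}$ is a basis of $E(\chi_0,\dots,\chi_0)$.

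For a local $k$-algebra $A$ with residue field $\kappa$, let $X_0(A)$ be the set of homomorphisms $B\to A$ lifting $\chi_0$. We regard them as maps from $O=B_{\mathfrak q}$. For $\chi_i\in X_0(A)$, Nakayama's lemma gives
$$E(\chi_1,\dots,\chi_n)=A[x]\big/\textstyle\prod_i(x-\chi_i(z)),$$
where $x$ is the class of $z$. Evaluation at $x=\chi_i(z)$ defines $\varphi_i\in X_0(A)$ with $\varphi_i(z)=\chi_i(z)$. The $\varphi_i$ are natural in $A$, and $\varphi_i=\varphi_j$ whenever $\chi_i(z)=\chi_j(z)$.

Filtering by the partial products of the $x-\chi_i(z)$ gives $[\varphi_1,\dots,\varphi_n]=[\chi_1,\dots,\chi_n]$. Consequently
$$\sum_i\varphi_i(b)=\sum_i\chi_i(b)\qquad\text{for all }b\in O.\tag{4.4.1}$$
For $b\in B$ this is immediate. For a fraction $b/s$, the sum over the $n$ tensor factors is a symmetric tensor divided by $s^{\otimes n}$.

*Step 1: every $\chi\in X_0(A)$ has a lift $\chi_\epsilon\in X_0(A[\epsilon])$, where $\epsilon^2=0$, with $\chi_\epsilon(z)=\chi(z)+\epsilon$.*

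For the tuple $(\mathrm{id},\dots,\mathrm{id})$ over $O$, the $\varphi_i$ equal one endomorphism $e$ of $O$. By naturality, for $(\chi,\dots,\chi)$ they equal $\chi e$. For any tuple in which all $\chi_i(z)$ coincide, the $\varphi_i$ have a common value $\varphi$, and $E(\chi_1,\dots,\chi_n)=E(\varphi,\dots,\varphi)$ by uniqueness. Hence $\varphi e=\varphi$. In particular $e^2=e$.

For the tuple $(\mathrm{id},e,\dots,e)$, equation (4.4.1) reads
$$n\varphi(b)=b+(n-1)e(b).$$
Replacing $b$ by $b-e(b)$ gives $b=e(b)$. So $e$ is the identity, and the quotient $A[x]/(x-\chi(z))^2$ of $E(\chi,\dots,\chi)$ provides the lift.

*Step 2: if $\chi,\chi'\in X_0(A)$ and $\chi(z)=\chi'(z)=a$, then $\chi=\chi'$.*

Let $\varphi$ be the common value of the $\varphi_i$ for the tuple $(\chi,\chi',\dots,\chi')$. Replace the first entry by $\chi_\epsilon$, and subtract $a$ times equation (4.4.1) for $b$ from the equation for $bz$. Only the first terms survive, and we get $\epsilon\varphi(b)=\epsilon\chi(b)$. So $\varphi=\chi$. Lifting the second entry instead gives $\varphi=\chi'$.

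*Step 3: $\delta z$ is a basis of $I$ at the point $\mathfrak q$ of the diagonal.*

Let $A$ be the local ring of $X\times X$ at this point, with its two maps $\chi_1,\chi_2\colon B\to A$, and put $z_i=\chi_i(z)$. Step 2, applied to $A/(\delta z)$, shows that $IA=(\delta z)$. It also shows that $\varphi_1=\chi_1$ and $\varphi_2=\chi_2$ for the tuple $(\chi_1,\chi_2,\dots,\chi_2)$. So the resulting homomorphism $B\to A[x]/((x-z_1)(x-z_2))$ has the form
$$b\mapsto\chi_1(b)+v(b)(x-z_1),$$
where $v$ is a derivation with $v(z)=1$. The corresponding linear map $IA\to A$ sends $\delta z$ to $1$. Hence $\delta z$ is a basis.

*Step 4: $\delta z$ is a basis of $I$ in a neighbourhood of this point.*

Form $E(\chi_1,\chi_2,\dots,\chi_2)$ over all of $B\otimes B$. Let $W\subseteq X\times X$ be the open set where $1,z,\dots,z^{n-1}$ is a basis of it. This set contains our point. Suppose that $\delta z$ vanishes at $w\in W$. The fibre at $w$ is then $\kappa(w)[x]/(x-z_1)^n$, on which every $b\in B$ has a single eigenvalue. So $\chi_1=\chi_2$ in $\kappa(w)$, and $w$ lies on the diagonal. Step 3 applies at $w$ with the same $z$. At all other points of $W$ the element $\delta z$ is a unit. Thus $\delta z$ is a basis of $I$ on $W$.

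Off the diagonal $I$ is the unit ideal, so $I$ is invertible. ∎

Propositions (4.2) and (4.4) together give the following result.

**4.5. Theorem.** *Let $B$ be an algebra over a ring $k$. The following are equivalent.*

1. *The morphism $\operatorname{Hilb}^n(B)\to\operatorname{Sym}^n(B)$ is an isomorphism for some $n\ge2$.*
2. *It is an isomorphism for all $n$.*
3. *The diagonal of $\operatorname{Spec}(B\otimes B)$ is an effective Cartier divisor.*

*When they hold, the universal family is $\operatorname{Spec}B\times\operatorname{Sym}^{n-1}(B)$.*

**4.6. Corollary.** *Let $k$ be a field, $B$ a local $k$-algebra, not assumed noetherian, and $n\ge2$. Then $\operatorname{Hilb}^n(B)\to\operatorname{Sym}^n(B)$ is an isomorphism if and only if $B$ is the local ring of a smooth curve over $k$ at a closed or generic point.*

*Proof.* For such local rings $I$ is invertible. Conversely, assume that $I$ is invertible. Let $\mathfrak q$ be the maximal ideal of $B$ and $\kappa$ its residue field. Choose $z\in B$ such that $\delta z$ generates $I$ at the closed point of the diagonal, and map $k[x]$ to $B$ by $x\mapsto z$.

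Then $\Omega_{B/k[x]}=I/(I^2+(\delta z))=0$. The kernel $I/(\delta z)$ of $B\otimes_{k[x]}B\to B$ is thus finitely generated and equal to its square, so it is generated by an idempotent. In other words, $B$ is a separable $k[x]$-algebra. Its fibres are therefore finite products of finite separable field extensions [DI, Chapter II, §2].

If $\mathfrak q$ lies over the zero ideal of $k[x]$, then $B$ is a finite separable extension of $k(x)$, and we are done.

Otherwise $\mathfrak q$ lies over a maximal ideal $(\pi)$. The fibre $B/\pi B$ is local, hence a field, so $\mathfrak q=\pi B$. Let $\alpha\in\kappa$ be the class of $z$. The localization of $B_\kappa$ at the kernel of $B_\kappa\to\kappa$ is faithfully flat over $B$, and its maximal ideal is generated by the non-zero-divisor $z-\alpha$. In this ring $\pi$ is a unit times a power of $z-\alpha$. So $\pi$ is a non-zero-divisor in $B$, and $B$ is contained in the finite product of fields $L=B[1/\pi]=B\otimes_{k[x]}k(x)$.

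The ideal $\mathfrak r=\bigcap_r\pi^rB$ satisfies $\pi\mathfrak r=\mathfrak r$, so it is an ideal of $L$. It is generated by an idempotent lying in $\mathfrak q$, and hence is zero. Thus $B$ is a discrete valuation ring whose fraction field $L$ is finite and separable over $k(x)$. It is then a local ring of the normalization of $k[x]$ in $L$. This normalization is finite and flat over $k[x]$, and it is étale at the point in question because $\Omega_{B/k[x]}=0$. ∎

**4.7. Note.** Let $k$ be a field. The ring $k[[x]]$ and the henselization of $k[x]_{(x)}$ have the same quotients of finite length as $k[x]_{(x)}$. Their fraction fields are not finitely generated over $k$, since they contain roots of $1+x$ of every order prime to the characteristic. By Corollary (4.6), for no $n\ge2$ is the Hilbert–Chow morphism of either ring an isomorphism.

In Theorem (4.5) the symmetric tensors cannot in general be replaced by divided powers. For $k=\mathbf Z$ and $B=\mathbf F_2[x]$ the ideal $I$ is invertible and $\operatorname{Hilb}^2(B)$ is a scheme over $\mathbf F_2$, whereas $\Gamma^2(B)$ has $\Gamma^2(\mathbf F_2)=\mathbf Z/4$ as a quotient.
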